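# KK-uniqueness with a single exponential, and the optimal constant π

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szabó proved that two absorbing representations $A\to M(B)$ forming a Cuntz pair of class zero are asymptotically conjugate by a path of unitaries in $1+B$. We prove that the path can be taken of the form $e^{ih_t}$ with $h_t=h_t^*\in B$ and $\|h_t\|<\pi$, and that $\pi$ is optimal. This holds for every version of KK-theory in Szabó's theorem, and also for actions of unitary tensor categories. We give a version without the anchoring hypothesis, and an exact distance formula for pairs of arbitrary class. Finally, we show that Paschke dual algebras, their unital tensor products and their quotients have exponential length at most $2\pi$, which is again optimal.

## 1. Introduction

### 1.1 Previous results

Let $A$ be a separable C\*-algebra and $B$ a σ-unital stable one. Let $\varphi,\psi:A\to M(B)$ be a Cuntz pair with $[\varphi,\psi]=0$ in $KK(A,B)$. The stable uniqueness theorem of Lin [Li] and Dadarlat–Eilers [DE] says that, after a third representation is added to both, $\varphi$ and $\psi$ are asymptotically conjugate by unitaries in $1+B$. Gabe–Szabó [GS] extended it to group actions, and Girón Pacheco–Kitamura–Neagu [GKN] extended it to actions of unitary tensor categories.

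Carrión, Gabe, Schafhauser, Tikuisis and White [CGSTW] asked whether the third representation can be omitted when $\varphi$ and $\psi$ are absorbing. After partial results in [LNS, CGSTW, FS, HW], Szabó proved that it can, including for nuclear, ideal-related and group-equivariant KK-theory [Sz, Theorems A and C]. This is the strongest previous result known to me.

Szabó's proof rests on the $K_1$-injectivity of Paschke dual algebras [Sz, Theorem B]. That property does not follow from proper infiniteness alone [RRT]. His theorems give no bound on the exponential length of the unitaries involved, and they do not cover tensor categories.

### 1.2 Setting

We use the setting of [Sz]. Let $G$ be a second countable locally compact group. Let $\alpha$ be an action of $G$ on a separable C\*-algebra $A$, and $\beta$ an action on a σ-unital C\*-algebra $B$ with $(B,\beta)\cong(B\otimes\mathcal K,\beta\otimes\mathrm{id})$.

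A *cocycle representation* $\Phi=(\varphi,u)$ consists of a \*-homomorphism $\varphi:A\to M(B)$ and a strictly continuous unitary $\beta$-cocycle $u$ with $\mathrm{Ad}(u_g)\beta_g\varphi=\varphi\alpha_g$. We extend $\varphi$ unitally to the forced unitization $A^\dagger$. For a unitary $w\in M(B)$ put
$$\mathrm{Ad}(w)\Phi=\big(w\varphi(\cdot)w^*,\ (wu_g\beta_g(w)^*)_g\big).$$
Convergence of cocycle representations means point-norm convergence of the homomorphisms together with norm convergence of the cocycles, uniformly on compact sets.

Cocycle representations $\Phi=(\varphi,u)$ and $\Psi=(\psi,v)$ form a *Cuntz pair* if $\varphi-\psi$ and $u-v$ take values in $B$. The map $u-v$ is then norm-continuous [Sz2, Proposition 6.9].

Let $\mathfrak C$ be an *eligible set* of cocycle representations [Sz, §3]. Examples are the set of all of them and, for trivial $G$, the weakly nuclear ones or the ideal-preserving ones. Our arguments use only that $\mathfrak C$ is closed under unitary conjugation and countable direct sums.

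A *$\mathfrak C$-homotopy* is a Cuntz pair over $C([0,1],B)$ whose point evaluations consist of elements of $\mathfrak C$. A pair is *anchored* if $((0,u),(0,v))$ is homotopic to $((0,1),(0,1))$. By the definition of $KK^G(\mathfrak C;\alpha,\beta)$ in [Sz, §3]:

- a pair has class zero if and only if it is $\mathfrak C$-homotopic to a pair $((0,u'),(0,v'))$;
- a pair is anchored and has class zero if and only if it is $\mathfrak C$-homotopic to a pair $(\Theta,\Theta)$.

We call $\Phi\in\mathfrak C$ *absorbing* if for every $\Theta\in\mathfrak C$ there are unitaries $w_n\in M(B)$ such that the $\mathrm{Ad}(w_n)(\Phi\oplus\Theta)$ form Cuntz pairs with $\Phi$ and converge to $\Phi$. Absorbing elements in the sense of [Sz] have this property.

For a nonempty compact set $F\subset A^\dagger$ and $f\in C_0(G)_+$ put
$$d_{F,f}(\Phi,\Psi)=\sup_{a\in F,\ g\in G}f(g)\,\|\varphi(a)u_g-\psi(a)v_g\|.$$

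A **short path** is a norm-continuous map $h:[0,\infty)\to B_{sa}$ with $h_0=0$ and $\|h_t\|<\pi$ for all $t$.

### 1.3 New results

**Theorem A.** *Let $\Phi=(\varphi,u)$ and $\Psi=(\psi,v)$ in $\mathfrak C$ form a Cuntz pair, with $\Phi$ absorbing.*

1. *The pair is anchored and has class zero in $KK^G(\mathfrak C;\alpha,\beta)$ if and only if there is a short path $h$ with $\mathrm{Ad}(e^{ih_t})\Phi\to\Psi$.*

2. *If the pair has class zero, anchored or not, there is a short path $h$ such that for all $a\in A$ and all compact $K\subset G$,*
$$\max_{g\in K}\|e^{ih_t}\varphi(a)u_g\beta_g(e^{-ih_t})-\psi(a)v_g\|\to0 .$$

3. *Whatever the class of the pair, for all $F$ and $f$,*
$$\inf_{h\in B_{sa},\ \|h\|<\pi}d_{F,f}\big(\mathrm{Ad}(e^{ih})\Phi,\Psi\big)=\inf_{(\Phi',\Psi')}d_{F,f}(\Phi',\Psi'),$$
*where $(\Phi',\Psi')$ runs over the pairs $\mathfrak C$-homotopic to $(\Phi,\Psi)$.*

Part (1) has the hypotheses of [Sz, Theorem C] and a stronger conclusion. For ordinary KK-theory and absorbing $\varphi,\psi$ it reads
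$$[\varphi,\psi]=0\iff \psi(a)=\lim_{t\to\infty}e^{ih_t}\varphi(a)e^{-ih_t}\quad(a\in A)\quad\text{for some short path }h.$$
The bound is independent of all the data. So unitaries obtained for a sequence of algebras $B_n$ assemble to a single exponential in $(\prod_nB_n)^\dagger$.

By (1), convergence of the cocycles themselves forces anchoring, so the factor $\varphi(a)$ in (2) is needed. Part (3) is an exact, equivariant counterpart of KL-uniqueness; compare Dadarlat's pseudometric on KK-groups [Da].

**Theorem B (π is optimal).** *For $A=C_0(0,1]$ and $B=\mathcal K$ there is a Cuntz pair $(\varphi,\psi)$ of absorbing representations, of class zero, with the following property. If $v_n\in1+\mathcal K$ are unitaries with $\mathrm{Ad}(v_n)\varphi\to\psi$, then $\operatorname{dist}(\lambda,\operatorname{sp}v_n)\to0$ for every $\lambda\in\mathbb T$. In particular, $v_n=e^{ih_n}$ with $h_n=h_n^*$ forces $\liminf\|h_n\|\ge\pi$.*

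**Theorem C (tensor categories).** *Let $\mathcal T$ be a unitary tensor category with countably many isomorphism classes of simple objects. Let $(A,\alpha)$ be a separable $\mathcal T$-C\*-algebra and $(B,\beta)$ the stabilization of a σ-unital one. Let $(\varphi,\psi)$ be a $\mathcal T$-Cuntz pair with $\varphi$ absorbing. Then $[\varphi,\psi]=0$ in $KK^{\mathcal T}$ if and only if there is a short path $h$ with*
$$e^{ih_t}\varphi_\tau(\xi)e^{-ih_t}\to\psi_\tau(\xi)\qquad(\tau\in\mathcal T,\ \xi\in\alpha(\tau)).$$

This removes the auxiliary summand from the main theorem of [GKN].

The last result strengthens [Sz, Theorem B]. The Paschke dual algebra of $\Phi=(\varphi,u)$ is
$$\mathcal D_\Phi=\{m\in M(B): [m,\varphi(A)]\subset B,\ \ u_g\beta_g(m)u_g^*-m\in B\text{ for all }g\}.$$
For a unital C\*-algebra $E$, the exponential length $\operatorname{cel}(E)$ is the supremum, over $w\in U_0(E)$, of the infimum of the lengths of unitary paths from $1$ to $w$.

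**Theorem D.** *Suppose that $\Phi$ agrees modulo $B$ with a unitary conjugate of its infinite repeat, as absorbing elements do. Let $D$ be a C\*-algebra with $\mathcal D_\Phi\subset D\subset M(B)$, let $N$ be a unital C\*-algebra, and let $E$ be a nonzero quotient of $D\otimes_{\max}N$.*

1. *Every unitary of $E$ with trivial $K_1$-class is a norm limit of products $e^{ih}e^{ik}$, with $h,k\in E_{sa}$ of norm less than $\pi$. In particular $E$ is $K_1$-injective and $\operatorname{cel}(E)\le2\pi$.*
2. *$\pi_n(U(E))\cong K_{n+1}(E)$ for all $n\ge0$.*
3. *If $G$ is trivial, $\varphi$ absorbs all representations and $K_1(B)\neq0$, then $\operatorname{cel}(\mathcal D_\varphi)=2\pi$.*

Exponential length is due to Ringrose [Ri]; for stable multiplier algebras see also Zhang [Zh]. Phillips [Ph] proved the bound $2\pi$ for $\mathcal O_\infty$-stable algebras. Theorem D has no tensorial absorption hypothesis.

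### 1.4 Method and credit

Theorems A and C follow from one statement about a single operator, Theorem 3.1. Its proof starts directly from a homotopy. It uses no earlier uniqueness theorem, no Paschke duality and no $K_1$-injectivity, so it also gives an independent proof of Szabó's uniqueness theorem.

Several ingredients are classical.

- Lemma 2.1 is Arveson's convexity argument [Ar].
- Lemma 2.2 adapts the absorption argument of Voiculescu, Arveson and Kasparov [Vo, Ar, Ka], in a form close to [GS].
- Spreading a homotopy along a diagonal and then shifting is a well-known swindle. A version of it is used by Phillips [Ph].
- The form of the conclusion in Theorem A(2) is modelled on [GKN].
- Lemma 6.1 uses the isometries of Cuntz–Higson [CH] and Szabó [Sz]. The property it establishes is a finite-set version of Kirchberg's squeezing property [Ki].

The main new steps are Lemma 3.2, which absorbs a summand without moving either member of the pair, and Proposition 3.4, which implements the whole swindle by a truncated logarithm of the bilateral shift.

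## 2. Operators modulo an ideal

In Sections 2 and 3, $B$ is σ-unital and stable, $C$ is a C\*-algebra, and $B\subset M(C)$ is a nondegenerate subalgebra. Then $M(B)\subset M(C)$, and bounded strictly convergent nets in $M(B)$ converge strictly in $M(C)$. Put
$$\mathcal L=\{x\in M(C):Bx\cup xB\subset C\}.$$
This is a C\*-algebra containing $C$, and it is an $M(B)$-bimodule. We write $x\equiv y$ if $x-y\in C$.

A *Cuntz family* is a finite or countable family $(r_j)_{j\in J}$ of isometries in $M(B)$ with $\sum r_jr_j^*=1$ strictly. For a bounded family $x_j\in\mathcal L$, the *direct sum* $\sum r_jx_jr_j^*$ converges strictly in $M(C)$. It converges in norm after multiplication by an element of $B$, so it lies in $\mathcal L$. Changing the Cuntz family conjugates the sum by a unitary of $M(B)$. If $J$ is infinite and all $x_j$ equal $x$, we call the sum an *infinite repeat* of $x$.

The matrix units $r_ir_j^*$ define a nondegenerate homomorphism $\mathcal K(\ell^2J)\to M(B)$. It extends to a unital homomorphism
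$$\iota:\mathcal B(\ell^2J)\to M(B),\tag{2.1}$$
which is continuous on bounded sets from the \*-strong to the strict topology. Its range commutes with $\sum r_jxr_j^*$ for every $x\in\mathcal L$.

**Definition.** An element $x\in\mathcal L$ is *ample* if $x\equiv X$ for some infinite repeat $X$ of $x$.

For $x,y\in\mathcal L$, write $y\prec x$ if for all $b\in B$ and $\varepsilon>0$ there are $c_1,\dots,c_n\in B$ such that
$$\Big\|b^*\mu(y)b-\sum_kc_k^*\mu(x)c_k\Big\|<\varepsilon$$
for each of the four monomials $\mu(x)=1,\ x,\ x^*x,\ xx^*$.

The set $\{y:y\prec x\}$ contains $x$ and is invariant under conjugation by unitaries of $M(B)$. It is closed under direct sums, because
$$b^*\mu\Big(\sum_j r_jy_jr_j^*\Big)b=\sum_j(r_j^*b)^*\mu(y_j)(r_j^*b)$$
with norm convergence.

We will use the following observation twice. Let $r_k\in M(B)$ be distinct members of a Cuntz family, and let $c_k\in B$ be such that $\sum c_k^*c_k$ is bounded and strictly convergent. Then $\sum r_kc_k$ converges strictly. Indeed, for $b\in B$ and a finite set $I$,
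$$\Big\|\sum_Ir_kc_kb\Big\|^2=\Big\|\sum_Ib^*c_k^*c_kb\Big\|,\qquad
\Big\|b\sum_Ir_kc_k\Big\|\le\Big\|b\sum_Ir_kr_k^*\Big\|\,\Big\|\sum_kc_k^*c_k\Big\|^{1/2}.$$

**Lemma 2.1.** *Let $\mathcal F\subset\mathcal L\cup M(B)$ be finite. There is an increasing approximate unit $(e_n)$ of positive contractions in $B$ with $\|[e_n,z]\|\to0$ for $z\in\mathcal F$. There are also $d_n\in B_+$ with $\sum d_n^2=1$ strictly and $\sum\|[d_n,z]\|<\infty$ for $z\in\mathcal F$.*

*Proof.* Let $(f_n)$ be an increasing approximate unit of $B$. For $z\in\mathcal L$, the bounded sequence $[f_n,z]$ lies in $C$ and tends to $0$ strictly, hence weakly in $C$. For $z\in M(B)$ the same holds in $B$. Apply Mazur's theorem to the finite tuple of these sequences. It gives the $e_n$ as convex combinations of successive disjoint blocks of the $f_n$.

The square root is a uniform limit of polynomials on $[0,1]$. So, after passing to a subsequence, $d_1=e_1^{1/2}$ and $d_n=(e_n-e_{n-1})^{1/2}$ have summable commutators with $\mathcal F$. ∎

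**Lemma 2.2.** *Let $y\prec x$, and let $X=\sum_{k\ge1}r_kxr_k^*$ be an infinite repeat of $x$. There is a Cuntz family $(p,q)$ with $pyp^*+qXq^*\equiv X$.*

*Proof.* Put $Y=\sum r_kyr_k^*$, so that $Y\prec x$. Take $d_n$ as in Lemma 2.1 for $\{Y,Y^*Y,YY^*\}$. For each monomial $\mu$,
$$\mu(Y)-\sum_nd_n\mu(Y)d_n=\sum_n[\mu(Y),d_n]d_n\in C .$$
Choose consecutive finite intervals $I_n$ partitioning $\mathbb N$, and $c_k\in B$, such that for all four monomials
$$\Big\|d_n\mu(Y)d_n-\sum_{k\in I_n}c_k^*\mu(x)c_k\Big\|<2^{-n-1}.$$

The case $\mu=1$ shows that $\sum c_k^*c_k$ converges strictly to an element of $1+B$ within $1/2$ of $1$. Put $V_0=\sum r_kc_k$ and $V=V_0(V_0^*V_0)^{-1/2}$. Then $V\in M(B)$ is an isometry and $V-V_0\in B$. For the other three monomials,
$$V^*\mu(X)V\equiv\sum_kc_k^*\mu(x)c_k\equiv\mu(Y).$$
Expanding gives $(XV-VY)^*(XV-VY)\equiv0$, so $XV\equiv VY$. In the same way $X^*V\equiv VY^*$, that is, $V^*X\equiv YV^*$.

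The isometry $R=\sum r_{k+1}r_k^*$ commutes with $Y$. Put
$$p=Vr_1,\qquad q=VRV^*+1-VV^*.$$
Then $(p,q)$ is a Cuntz family, $Xp\equiv py$ and $Xq\equiv qX$. Hence $X=X(pp^*+qq^*)\equiv pyp^*+qXq^*$. ∎

Let $T$ be $[0,1]$ or $[0,\infty)$. Call $z:T\to\mathcal L$ *$B$-continuous* if it is bounded and the maps $t\mapsto bz_t$ and $t\mapsto z_tb$ are norm-continuous for all $b\in B$.

**Lemma 2.3.** *Let $z:T\to\mathcal L$ be $B$-continuous with $z_t\prec x$ for all $t$, and let $X$ be an infinite repeat of $x$. There is a strictly continuous path of Cuntz families $(p_t,q_t)$ such that*
$$t\mapsto p_tz_tp_t^*+q_tXq_t^*-X\quad\text{belongs to }C_0(T,C).$$

*Proof.* The inclusion $C_0(T,B)\subset M(C_0(T,C))$ satisfies our standing assumptions. By nondegeneracy $z$ is strictly continuous into $M(C)$. Thus $z$ and the constant function $x$ belong to the algebra $\mathcal L$ of this inclusion. By Lemma 2.2 it suffices to show that $z\prec x$ there.

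By density we may assume that $b\in C_0(T,B)$ has compact support. The four functions $t\mapsto b_t^*\mu(z_t)b_t$ are norm-continuous and compactly supported. By piecewise linear interpolation they are uniformly within $\varepsilon$ of finite sums
$$\sum_if_i(t)\,b_{t_i}^*\mu(z_{t_i})b_{t_i},\qquad f_i\in C_c(T)_+,\quad\sum_i f_i\le1.$$
Choose $c_{ik}\in B$ witnessing $z_{t_i}\prec x$ for $b_{t_i}$ and $\varepsilon$. The functions $f_i^{1/2}c_{ik}$ then witness $z\prec x$ for $b$ and $2\varepsilon$. ∎

## 3. The uniqueness theorem for operators

A *homotopy of pairs* consists of two $B$-continuous paths $(x_s)$ and $(y_s)$, $s\in[0,1]$, such that $s\mapsto x_s-y_s$ is a norm-continuous map into $C$.

**Theorem 3.1.** *Let $x\in\mathcal L$ be ample. Let $(x_s,y_s)$ be a homotopy of pairs with $(x_0,y_0)=(x,y)$ and $x_s,y_s\prec x$ for all $s$.*

*(a) If $x_1=y_1$, there is a short path $h$ with $\|e^{ih_t}xe^{-ih_t}-y\|\to0$.*

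*(b) In general, $\inf\{\|e^{ih}xe^{-ih}-y\|:h\in B_{sa},\ \|h\|<\pi\}\le\|x_1-y_1\|$.*

Fix an infinite repeat $X$ of $x$ with $X\equiv x$. Give the set
$$\Omega=\{z\in x+C:z\prec x\}$$
the norm topology. It is invariant under conjugation by unitaries in $1+B$.

**Lemma 3.2.** *There is a strictly continuous path of Cuntz families $(a_t,a_t')_{t\ge0}$ with the following property. For every $z\in\Omega$,*
$$z^{(t)}:=a_tza_t^*+a_t'Xa_t'^*$$
*is a norm-continuous path in $\Omega$ that converges in norm to $z$ as $t\to\infty$.*

*Proof.* Identify $\ell^2$ with $L^2[0,\infty)$. Let $P_t$ be the projection onto $L^2[0,t]$, let $L_t$ be translation to the right by $t$, and let $J$ be an isometry with range $L^2[0,1]$. The isometries $P_t+L_1(1-P_t)$ and $L_tJ$ have complementary ranges and are \*-strongly continuous in $t$. The first tends \*-strongly to $1$.

Let $a_t$ and $a_t'$ be their images under the map (2.1) for the Cuntz family defining $X$. They commute with $X$, so
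$$z^{(t)}=X+a_t(z-X)a_t^*.$$
Since $z-X\in C$ and $a_t\to1$ strictly, this path is norm-continuous, lies in $x+C$ and tends to $z$. Each $z^{(t)}$ is a direct sum of $z$ and $X$, so $z^{(t)}\prec x$. ∎

**Lemma 3.3.** *Let $H\in M(B)_{sa}$ commute with $Z\in\mathcal L$, and let $c:[0,\infty)\to C$ be bounded and norm-continuous. There is a norm-continuous path $k_t\in B_{sa}$ with $\|k_t\|\le\|H\|$ and*
$$\|e^{ik_t}(Z+c_t)e^{-ik_t}-e^{iH}(Z+c_t)e^{-iH}\|\to0 .$$

*Proof.* Take $(e_n)_{n\ge0}$ as in Lemma 2.1 for $\{H,Z\}$. After passing to a subsequence we may assume that
$$\|(1-e_n)c_t\|+\|c_t(1-e_n)\|<\frac1{n+1}\qquad(0\le t\le n+1).$$
Interpolate linearly to define $e_t$ for real $t\ge 0$, and put $k_t=e_tHe_t$.

Work in the algebra of bounded norm-continuous functions $[0,\infty)\to M(C)$, modulo those vanishing at infinity. There $e$ commutes with $H$ and $Z$, and $ec=c=ce$. Hence $k$ commutes with $Z$, and $k^nc=H^nc$ and $ck^n=cH^n$ for all $n$. It follows that $e^{ik}Ze^{-ik}=Z$ and $e^{ik}ce^{-ik}=e^{iH}ce^{-iH}$. ∎

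**Proposition 3.4.** *If $\rho:[0,1]\to\Omega$ is norm-continuous, there is a short path $h$ with $e^{ih_t}\rho(0)e^{-ih_t}\to\rho(1)$ in norm.*

*Proof.* **Step 1: the shift.** Put $\rho(s)=\rho(0)$ for $s<0$. Fix a Cuntz family $(r_j)_{j\in\mathbb Z}$, and for $t\ge0$ define
$$\rho_{t,j}=\begin{cases}\rho\big(1+\frac j{t+1}\big),&j<0,\\ \rho(0),&j\ge0,\end{cases}
\qquad D_t=\sum_jr_j\rho_{t,j}r_j^*,\qquad Z=\sum_jr_j\rho(0)r_j^*.$$
On each bounded interval of $t$, only finitely many entries differ from $\rho(0)$. So $c_t=D_t-Z$ is a bounded norm-continuous path in $C$.

Let $D_t'$ be $D_t$ with the entry at $j=0$ replaced by $\rho(1)$, and let $S=\sum r_{j+1}r_j^*$. The $j$-th entry of $SD_tS^*$ is $\rho_{t,j-1}$. Comparing entries gives
$$\|SD_tS^*-D_t'\|\le\sup_{|s-s'|\le1/(t+1)}\|\rho(s)-\rho(s')\|\longrightarrow0.$$

By Borel functional calculus in $\mathcal B(\ell^2\mathbb Z)$ and (2.1), we have $S=e^{iH}$ for some $H\in M(B)_{sa}$ that commutes with $Z$ and has $\|H\|\le\pi$. Lemma 3.3 gives a norm-continuous path $k_t\in B_{sa}$ with
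$$\|k_t\|\le\pi,\qquad\|e^{ik_t}D_te^{-ik_t}-D_t'\|\to0.\tag{3.1}$$

**Step 2: removing the entries $j\ne0$.** Choose a bijection $\nu:\mathbb Z\to\mathbb Z\setminus\{0\}$. Put $r'=\sum r_{\nu(j)}r_j^*$ and $z_t=\sum r_j\rho_{t,\nu(j)}r_j^*$. Then $(r_0,r')$ is a Cuntz family and
$$D_t=r_0\rho(0)r_0^*+r'z_tr'^*,\qquad D_t'=r_0\rho(1)r_0^*+r'z_tr'^*.$$
The path $z_t=r'^*D_tr'$ is bounded and norm-continuous, and $z_t\prec x$. Take $(p_t,q_t)$ from Lemma 2.3, so that $p_tz_tp_t^*+q_tXq_t^*\to X$ in norm. With $(a_t,a_t')$ from Lemma 3.2, put
$$W_t=a_tr_0^*+a_t'p_tr'^*,\qquad N_t=a_t'q_tXq_t^*a_t'^*.$$
Then $W_t$ is a strictly continuous path of isometries in $M(B)$, and $W_t^*N_t=0=N_tW_t$. By Lemma 3.2,
$$W_tD_tW_t^*+N_t=a_t\rho(0)a_t^*+a_t'\big(p_tz_tp_t^*+q_tXq_t^*\big)a_t'^*\longrightarrow\rho(0).\tag{3.2}$$
In the same way,
$$W_tD_t'W_t^*+N_t\longrightarrow\rho(1).\tag{3.3}$$

Put $h_t'=W_tk_tW_t^*\in B_{sa}$. This path is norm-continuous, because $k_t\in B$ is norm-continuous and $W_t$ is strictly continuous. Also $\|h_t'\|\le\pi$ and $e^{ih_t'}=W_te^{ik_t}W_t^*+1-W_tW_t^*$. Therefore
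$$e^{ih_t'}(W_tD_tW_t^*+N_t)e^{-ih_t'}=W_te^{ik_t}D_te^{-ik_t}W_t^*+N_t .$$
By (3.1)–(3.3), $e^{ih_t'}\rho(0)e^{-ih_t'}\to\rho(1)$. Finally, $h_t=\frac t{t+1}h_t'$ is a short path with $\|h_t-h_t'\|\to0$. ∎

*Proof of Theorem 3.1.* We first replace the homotopy by norm-continuous paths in $\Omega$. Apply Lemma 2.3 to $(x_s)_{s\in[0,1]}$ to obtain $(p_s,q_s)$. Let $U$ be the unitary $a_0p_0^*+a_0'q_0^*$, and put
$$\tilde x_s=U(p_sx_sp_s^*+q_sXq_s^*)U^*,\qquad\tilde y_s=U(p_sy_sp_s^*+q_sXq_s^*)U^*.$$
In the notation of Lemma 3.2, $\tilde x_0=x^{(0)}$ and $\tilde y_0=y^{(0)}$.

By Lemma 2.3, $\tilde x_s$ is norm-continuous and constant modulo $C$. The difference $\tilde y_s-\tilde x_s=Up_s(y_s-x_s)p_s^*U^*$ is a norm-continuous path in $C$. Both $\tilde x_s$ and $\tilde y_s$ are direct sums of elements $\prec x$. So both are norm-continuous paths in $\Omega$.

Together with Lemma 3.2, this shows that $x$ is joined to $\tilde x_1$, and $y$ to $\tilde y_1$, by paths in $\Omega$. Moreover $\|\tilde x_1-\tilde y_1\|=\|x_1-y_1\|$.

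(a) Here $\tilde x_1=\tilde y_1$, so $x$ is joined to $y$ in $\Omega$. Apply Proposition 3.4.

(b) Let $\varepsilon>0$. Proposition 3.4 gives $k\in B_{sa}$ with $\|e^{ik}\tilde y_1e^{-ik}-y\|<\varepsilon$. The element $x'=e^{ik}\tilde x_1e^{-ik}$ is joined in $\Omega$ to $\tilde x_1$, and hence to $x$. Proposition 3.4 now gives $h\in B_{sa}$ with $\|h\|<\pi$ and $\|e^{ih}xe^{-ih}-x'\|<\varepsilon$. Then $\|e^{ih}xe^{-ih}-y\|<\|x_1-y_1\|+2\varepsilon$. ∎

**Remark 3.5.** Say that $x$ *absorbs* $z$ if there are Cuntz families $(p_n,q_n)$ such that $p_nxp_n^*+q_nzq_n^*-x$ lies in $C$ and tends to $0$. In that case $z\prec x$: use the single element $c=q_nb$ for large $n$. If $x$ absorbs one of its own infinite repeats, then $x$ is ample, since the direct sum of $x$ and an infinite repeat of $x$ is again an infinite repeat of $x$.

## 4. Proofs of Theorems A and C

### Proof of Theorem A

Fix $F$ and $f$. Put $C=C_0(F\times G,M_2(B))$, and embed $B$ in $M(C)$ by sending $b$ to the function $(a,g)\mapsto\operatorname{diag}(b,\beta_g(b))$. This embedding is nondegenerate, and its extension to $M(B)$ is given by the same formula. Encode a cocycle representation $\Phi=(\varphi,u)$ by the operator
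$$\widehat\Phi(a,g)=\begin{pmatrix}0&f(g)\varphi(a)u_g\\0&0\end{pmatrix}.$$
Since $u$ is strictly continuous and $f$ vanishes at infinity, $\widehat\Phi\in\mathcal L$. The encoding has the following properties.

- It takes $\mathrm{Ad}(w)\Phi$ to $w\widehat\Phi w^*$, and direct sums to direct sums.
- We have $\|\widehat\Phi-\widehat\Psi\|=d_{F,f}(\Phi,\Psi)$. In particular, convergent sequences go to norm-convergent sequences.
- For a Cuntz pair we have $\widehat\Phi\equiv\widehat\Psi$. Indeed,
$$\varphi(a)u_g-\psi(a)v_g=(\varphi(a)-\psi(a))u_g+\psi(a)(u_g-v_g)$$
is a norm-continuous $B$-valued function of $(a,g)$.
- The same observations over $C([0,1],B)$ show that a homotopy of Cuntz pairs gives a homotopy of pairs in the sense of Section 3.

Now let $\Phi$ be absorbing in $\mathfrak C$. Its infinite repeat belongs to $\mathfrak C$. By Remark 3.5, $\widehat\Phi$ is ample and $\widehat\Theta\prec\widehat\Phi$ for all $\Theta\in\mathfrak C$. So Theorem 3.1 applies to every $\mathfrak C$-homotopy starting at $(\Phi,\Psi)$.

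(1) Suppose the pair is $\mathfrak C$-homotopic to some $(\Theta,\Theta)$. Choose $f$ strictly positive and $F$ with dense span in $A^\dagger$. Theorem 3.1(a) gives a short path such that
$$e^{ih_t}\varphi(a)u_g\beta_g(e^{-ih_t})\to\psi(a)v_g$$
uniformly on compact subsets of $G$. This holds for $a\in F$, and hence for all $a\in A^\dagger$. Taking first $g=1$ and then $a=1$ gives $\mathrm{Ad}(e^{ih_t})\Phi\to\Psi$.

Conversely, given such a short path, the pairs $(\mathrm{Ad}(e^{ih_t})\Phi,\Psi)$, completed by $(\Psi,\Psi)$ at $t=\infty$, form a $\mathfrak C$-homotopy parametrized by $[0,\infty]$.

(2) Choose $f$ strictly positive and $F\subset A$ with dense span in $A$. The pair is $\mathfrak C$-homotopic to some $((0,u'),(0,v'))$. Since $F\subset A$, both members of this last pair are encoded by $0$. Apply Theorem 3.1(a).

(3) Theorem 3.1(b) gives the inequality $\le$. For $\ge$, note that $(\mathrm{Ad}(e^{ish})\Phi,\Psi)$, $s\in[0,1]$, is a $\mathfrak C$-homotopy for every $h\in B_{sa}$. ∎

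### Proof of Theorem C

We recall what is needed from the Cuntz–Thomsen picture of [GKN]. The actions assign to each object $\tau$ nondegenerate correspondences $\alpha(\tau)$ over $A$ and $\beta(\tau)$ over $B$. These have conjugates, and hence finite index. Consequently $B$ acts on $\beta(\tau)$ from the left by compact operators, and $\alpha(\tau)$ is separable [KPW].

A cocycle representation is a family of bounded linear maps $\varphi_\tau$ from $\alpha(\tau)$ to the adjointable operators $B\to\beta(\tau)$. It is natural in $\tau$, so it is determined by its values on simple objects. It satisfies further algebraic identities, which play no role here. Cocycle representations are closed under conjugation by unitaries of $M(B)$ and under countable direct sums.

A $\mathcal T$-Cuntz pair is a pair for which every $\varphi_\tau(\xi)-\psi_\tau(\xi)$ is compact. A homotopy is such a pair over $C([0,1],B)$. By [GKN], $KK^{\mathcal T}$ is the group of homotopy classes of these pairs, and its zero element is the class of the pairs $(\theta,\theta)$. Absorption is defined as in Section 1.2, using pointwise norm convergence.

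Choose simple objects $\tau_n$ and elements $\xi_n\in\alpha(\tau_n)$ with $\|\xi_n\|\to0$. Arrange that, for each $\tau$ in a set of representatives of the simple objects, the $\xi_n$ with $\tau_n=\tau$ span a dense subspace of $\alpha(\tau)$. Let $C$ be the $c_0$-direct sum of the algebras $\mathcal K(\beta(\tau_n)\oplus B)$, with $B$ acting diagonally from the left. This action is faithful and nondegenerate. Put
$$\widehat\varphi=\left(\begin{pmatrix}0&\varphi_{\tau_n}(\xi_n)\\0&0\end{pmatrix}\right)_{n}.$$
The maps $\varphi_\tau$ are contractive and $B$ acts by compact operators, so $\widehat\varphi\in\mathcal L$.

As before, this encoding respects conjugation, direct sums, Cuntz pairs and homotopies. Norm convergence of the encoded operators is equivalent to pointwise norm convergence of the cocycle representations. Remark 3.5 and Theorem 3.1(a) therefore give the required short path when $[\varphi,\psi]=0$. Conversely, a short path gives a homotopy to $(\psi,\psi)$, as in Theorem A(1). ∎

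## 5. Proof of Theorem B

Work on $\mathbb C\oplus L^2[0,1]$. Let $M$ be multiplication by the variable on $L^2[0,1]$, and let $p$ be the projection onto $\mathbb C$. Put
$$T=0\oplus M,\qquad T'=T+p,\qquad\varphi(f)=f(T),\qquad\psi(f)=f(T').$$
The unitizations of $\varphi$ and $\psi$ are injective modulo $\mathcal K$, so both representations are absorbing by Voiculescu's theorem [Vo]. The path $T+sp$ shows that $[\varphi,\psi]=0$.

Let $v_n\in1+\mathcal K$ be unitaries with $v_nTv_n^*\to T'$. Suppose the conclusion fails. After passing to a subsequence, the spectra of all $v_n$ miss a fixed nonempty open arc $I$. We have $1\notin I$, because $1\in\operatorname{sp}v_n$. Choose a continuous function $\ell:\mathbb T\to\mathbb R$ with $\ell(1)=0$ and $e^{i\ell(\zeta)}=\zeta$ for $\zeta\notin I$. Then $k_n=\ell(v_n)$ is compact and $v_n=e^{ik_n}$.

Put $w=e^{2\pi iT}=e^{2\pi iT'}$. Then $v_nwv_n^*\to w$, and therefore $\|[k_n,w]\|\to0$.

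Let $\gamma_n$ be the path from $T$ to $T'$ that first follows $e^{isk_n}Te^{-isk_n}$ for $0\le s\le1$, and then the segment from $v_nTv_n^*$ to $T'$. It lies in the affine space $T+\mathcal K_{sa}$. Hence $e^{2\pi i\gamma_n}w^*$ is a loop in $U(1+\mathcal K)$ based at $1$. These loops converge uniformly to $1$, so they are null-homotopic for large $n$.

On the other hand, by convexity $\gamma_n$ is homotopic in $T+\mathcal K_{sa}$, with fixed endpoints, to $s\mapsto T+sp$. So each of these loops is homotopic to
$$s\mapsto e^{2\pi i(T+sp)}w^*=e^{2\pi isp}.$$
This loop generates $\pi_1(U(1+\mathcal K))\cong\mathbb Z$, which is a contradiction. ∎

## 6. Proof of Theorem D

Consider the following property of a unital C\*-algebra $E$.

> **(Sq)** For every finite $\mathcal F\subset E$ and $\varepsilon>0$ there are isometries $s,t\in E$ with $\|t^*zs\|<\varepsilon$ for all $z\in\mathcal F$.

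**Lemma 6.1.** *The algebras $E$ in Theorem D have (Sq).*

*Proof.* Property (Sq) passes to quotients. It passes from $D$ to $D\otimes_{\max}N$: approximate by finite sums of elementary tensors, and use $s\otimes1$ and $t\otimes1$. So it suffices, given a finite set $\mathcal F\subset M(B)$, to find suitable $s,t$ in $\mathcal D_\Phi$.

Encode $\Phi$ as in the proof of Theorem A(1). By hypothesis $\widehat\Phi\equiv X$ for an infinite repeat $X$ of $\widehat\Phi$. If $m\in M(B)$ satisfies $[m,X]\in C$, then
$$m\varphi(a)u_g-\varphi(a)u_g\beta_g(m)\in B\qquad(a\in A^\dagger,\ g\in G),$$
and hence $m\in\mathcal D_\Phi$.

By (2.1) there is a Cuntz family $(r_n)_{n\ge1}$ commuting with $X$. Take $d_k$ as in Lemma 2.1 for $\{X\}$. For $b\in B$ we have $\|br_n\|\to0$ and $\|r_n^*b\|\to0$. So we can choose $m_1<n_1<m_2<n_2<\cdots$ inductively such that
$$\|d_jr_{m_j}^*\,z\,r_{n_k}d_k\|<\varepsilon2^{-j-k}\qquad(j,k\ge1,\ z\in\mathcal F).$$
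When choosing $n_k$, use that $d_jr_{m_j}^*z\in B$ for $j\le k$. When choosing $m_j$, use that $zr_{n_k}d_k\in B$ for $k<j$.

The strict sums $s=\sum r_{n_k}d_k$ and $t=\sum r_{m_j}d_j$ are isometries with $\|t^*zs\|<\varepsilon$ for $z\in\mathcal F$. The series $[s,X]=\sum r_{n_k}[d_k,X]$ converges in norm in $C$, so $s\in\mathcal D_\Phi$. The same holds for $t$. ∎

**Proposition 6.2.** *Let $E$ have (Sq), and let $u\in U(E)$ have trivial $K_1$-class. Then $u$ is a norm limit of products $e^{ih}e^{ik}$ with $h,k\in E_{sa}$ of norm less than $\pi$.*

*Proof.* Fix $\varepsilon\in(0,1)$. Let $\delta>0$ be small, depending only on $\varepsilon$ as specified below.

**Step 1: two symmetries.** Apply (Sq) to $\{1,u\}$ with a sufficiently small tolerance. Let $s_1$ and $s_2$ be the isometries in the polar decompositions of $(1-tt^*)s$ and $(1-tt^*)us$. Then
$$t^*s_1=t^*s_2=0,\qquad\|us_1-s_2\|<\delta .$$
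The isometries $t_j=s_1^jt$, $j\ge0$, have mutually orthogonal ranges.

Choose $\lambda_1,\dots,\lambda_L\in\mathbb T\setminus\{-1\}$ and $f_1,\dots,f_L\in C(\mathbb T)_+$ such that $\sum f_l^2=1$ and $|\zeta-\lambda_l|\le\varepsilon$ on the support of $f_l$. Define the unitary
$$z=1+\sum_{l=1}^L(\lambda_l-1)t_lt_l^*.$$

If $a,b$ are isometries with orthogonal ranges, then $\sigma(a,b)=1-(a-b)(a-b)^*$ is a self-adjoint unitary with $\sigma(a,b)a=b$. Put
$$\sigma_1=\sigma(t,s_1),\qquad\sigma_2=\sigma(s_2,tz),\qquad w=\sigma_2u\sigma_1.$$
Then $\|wt-tz\|<\delta$, so $w$ commutes with $e=1-tt^*$ up to $2\delta$. If $\delta$ is small enough, the polar decomposition of $ewe$ gives a unitary $w_0\in eEe$ with
$$\|w-(w_0+tzt^*)\|<\varepsilon .$$

**Step 2: a null-homotopy in a corner.** The unitaries $\sigma_1$, $\sigma_2$ and $e+tzt^*$ have finite spectrum. Hence $[w_0+tt^*]=[u]=0$ in $K_1(E)$. The projection $e\ge s_1s_1^*$ is full, so $[w_0]=0$ in $K_1(eEe)$. Thus $w_0\oplus e\oplus\dots\oplus e$ is null-homotopic in some matrix algebra over $eEe$.

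Put $b_l=tt_l$ for $0\le l\le L$, and define
$$e'=e+b_0b_0^*,\qquad v=w_0+b_0b_0^*,\qquad Z=tzt^*-b_0b_0^*.$$
The projection $b_0b_0^*$ dominates any finite number of orthogonal copies of $e$. Therefore $v\in U_0(e'Ee')$. The element $Z$ is a unitary of $(1-e')E(1-e')$ with $Zb_l=\lambda_lb_l$ for $1\le l\le L$. Also $\|w-(v+Z)\|<\varepsilon$.

**Step 3: $w$ is close to a unitary with finite spectrum.** Choose unitaries $v=v_0,v_1,\dots,v_n=e'$ in $e'Ee'$ with $\|v_j-v_{j-1}\|\le\varepsilon$. Using functional calculus in $e'Ee'$, put
$$R_j=\sum_{l=1}^Lb_lt_jf_l(v_j)\quad(1\le j\le n),\qquad R_0=e'.$$
Then $R_j^*R_k=\delta_{jk}e'$ for $0\le j,k\le n$. For $j\ge1$, the elements
$$ZR_j-R_jv_j=\sum_{l=1}^Lb_lt_jf_l(v_j)(\lambda_le'-v_j)$$
have norm at most $\varepsilon$ and mutually orthogonal ranges.

Put $Q=\sum_{j\ge1}R_jR_j^*$ and $V=\sum_{j\ge1}R_jv_jR_j^*$. We obtain $\|ZQ-V\|\le\varepsilon$. Since $Z^*Q-V^*=Z^*(V-ZQ)V^*$, also $\|QZ-V\|\le\varepsilon$. Hence $Z'=(1-Q)Z(1-Q)$ satisfies
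$$\|Z-(V+Z')\|\le2\varepsilon .$$

Let $\Pi=\sum_{j=0}^nR_{j+1}R_j^*+(1-e'-Q)$, with indices modulo $n+1$. This is a unitary, and
$$\Pi(v+V+Z')\Pi^*=e'+\sum_{j=1}^nR_jv_{j-1}R_j^*+Z'.$$
The right side is within $\varepsilon$ of $e'+V+Z'$. Therefore $\|\Pi(v+Z)\Pi^*-(e'+Z)\|\le5\varepsilon$. The spectrum of $e'+Z$ lies in $\{1,\lambda_1,\dots,\lambda_L\}$. So $w$, and with it $\sigma_1w\sigma_1$, is within $6\varepsilon$ of an exponential $e^{ik}$ with $\|k\|<\pi$.

**Step 4: conclusion.** We have $u=(\sigma_2\sigma_1)(\sigma_1w\sigma_1)$, and $\sigma_2\sigma_1$ is the limit of $e^{i\theta\sigma_2}e^{-i\theta\sigma_1}$ as $\theta\uparrow\pi/2$. For $0<\theta<\pi/2$ the element
$$e^{i\theta\sigma_2}+e^{i\theta\sigma_1}=2\cos\theta+i\sin\theta\,(\sigma_1+\sigma_2)$$
is invertible. So $-1$ is not in the spectrum of $e^{i\theta\sigma_2}e^{-i\theta\sigma_1}$, and this unitary equals $e^{ih}$ with $\|h\|<\pi$. Thus $u$ is within $7\varepsilon$ of a product of the required form. ∎

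*Proof of Theorem D.* Part (1) follows from Lemma 6.1 and Proposition 6.2.

(2) By Step 1 above, $E$ is properly infinite, and hence $K_1$-surjective [RLL, Exercise 8.9]. With (1) this gives $\pi_0(U(E))\cong K_1(E)$. The same holds for $C(S^n,E)$, which is a quotient of $D\otimes_{\max}C(S^n,N)$.

For $n\ge1$, evaluation at a base point is a split surjection $C(S^n,E)\to E$. Comparing its kernels on $\pi_0U$ and on $K_1$ gives
$$\pi_n(U(E))\cong K_1(C_0(\mathbb R^n,E))=K_{n+1}(E).$$

(3) Since $\varphi$ absorbs the zero representation, there is a Cuntz family $(r_1,r_2)$ with $\varphi(a)-r_1\varphi(a)r_1^*\in B$ for all $a$. Thus $r_2M(B)r_2^*\subset\mathcal D_\varphi$.

As $B$ is stable, there is a unitary $u_0\in1+B$ with nonzero class in $K_1(B)$. The unitary $u=r_1r_1^*+r_2u_0r_2^*\in1+B$ has the same class in $K_1(B)$. Its class in $K_1(\mathcal D_\varphi)$ is zero, because $K_1(M(B))=0$. By (1), $u\in U_0(\mathcal D_\varphi)$.

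Suppose that a unitary path $(w_s)_{s\in[0,1]}$ from $1$ to $u$ has length less than $2\pi$. Its image $\bar w_s$ in $M(B)/B$ is a loop at $1$, so each $\bar w_s$ is joined to $1$ by a path of length less than $\pi$. Hence $-1\notin\operatorname{sp}\bar w_s$.

Lift the continuous path $-i\log\bar w_s$ to a continuous self-adjoint path $k_s\in M(B)$ with $k_0=k_1=0$. Then $w_se^{-ik_s}$ joins $1$ to $u$ in $U(1+B)$. This contradicts $[u]\ne0$ in $K_1(B)$. So $\operatorname{cel}(\mathcal D_\varphi)\ge2\pi$, and (1) gives equality. ∎
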